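\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\range}{range}

\title{Leverage scores from column subsets beyond the rank revealing bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ have $d$ columns and put $\gamma=\sigma_{k+1}(A)/\sigma_k(A)$. Sobczyk and Gallopoulos showed that $k$ columns chosen by a strong rank revealing QR factorization reproduce all leverage scores of the best rank-$k$ approximation with error $O(\sqrt{k(d-k)}\,\gamma)$. We reduce this to $O(\sqrt d\,\min\{k,d-k\}^{0.31}\gamma)$, with a selection that takes $O({\tt nnz}(A))+\mathrm{poly}(d)$ operations. We then determine, up to logarithmic factors, the spectral gap that any column subset needs for a fixed accuracy: $\gamma$ of order $d^{-1/2}$ is necessary and sufficient. This is attained with $k\pm\sqrt k$ columns for every matrix, and with exactly $k$ columns when the singular values on each side of the gap have bounded ratio. The proofs sample subsets according to powers of the volume larger than two.
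\end{abstract}

\section{Introduction}

This paper concerns the accuracy with which a subset of the columns of $A\in\R^{n\times d}$ can reproduce the statistical leverage scores of its best rank-$k$ approximation $A_k$. The leverage score $\theta_i(X)$ of row $i$ of a matrix $X$ is the $i$-th diagonal entry of its hat matrix, the orthogonal projector on $\range(X)$. Write $\Pi$ for the hat matrix of $A_k$ and $H_K$ for that of the column submatrix $A_{:,K}$. Since $\sqrt{\theta_i}$ is the length of row $i$ of the hat matrix,
\begin{equation}\label{eq:delta}
|\theta_i(A_k)-\theta_i(A_{:,K})|\le
\Big(\sqrt{\theta_i(A_k)}+\sqrt{\theta_i(A_{:,K})}\Big)\Delta(K),
\qquad \Delta(K):=\max_j\|(H_K-\Pi)e_j\|.
\end{equation}

The main theorem of Sobczyk and Gallopoulos \cite[Thm.~2.3]{SG} is this inequality for $|K|=k$, with the upper bound $\sigma_{k+1}(A)/\sigma_k(A_{:,K})$ in place of $\Delta(K)$. They select $K$ by a strong rank revealing QR factorization \cite{GE} of a sketch, which makes the bound $O(\sqrt{k(d-k)}\,\gamma)$, where $\gamma=\sigma_{k+1}(A)/\sigma_k(A)$ \cite[Thm.~5.2]{SG}. They ask for tighter bounds, and whether the dependence on the gap can be removed.

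To our knowledge, every published general guarantee for $\sigma_k(A)/\sigma_k(A_{:,K})$ is still of order $\sqrt{k(d-k)}$. The value $\sqrt d$ would follow from an open conjecture of Goreinov, Tyrtyshnikov and Zamarashkin \cite{GTZ}; see \cite{Sun}. We avoid this obstacle by estimating the rows of $H_K-\Pi$ directly, without going through $\sigma_k(A_{:,K})$.

\subsection{Notation}

Throughout, $1\le k<d$, $m=\min\{k,d-k\}$, $\sigma_j=\sigma_j(A)$ and $0<\gamma<1$. The norms $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the spectral (or Euclidean), Frobenius and nuclear norms. We abbreviate $K\cup\{b\}$ and $K\setminus\{a\}$ to $K+b$ and $K-a$, and $K^c$ is the complement in $[d]$. A maximum over the empty set is $0$. The letter $C$ denotes absolute constants that may change between occurrences. As in \cite{SG}, ${\tt nnz}$ counts nonzeros and ${\tt nnz_2}$ sums the squared numbers of nonzeros of the rows. Operation counts assume exact real arithmetic, including the SVD and real powers.

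A finite family of vectors $(f_i)$ is \emph{Bessel} if $\sum_i f_if_i^\top\preceq I$. Let $V\in\R^{d\times k}$ have orthonormal columns. A $k$-set $K$ is a \emph{basis} for $V$ if $V_{K,:}$ is invertible, and then
\[
P_K=V\,V_{K,:}^{-1}\,I_{K,:}
\]
maps $f$ to the vector of $\range(V)$ that agrees with $f$ on $K$. Finally,
\begin{equation}\label{eq:p}
p=1+\sqrt5,\qquad\text{so that}\qquad (p-2)\Big(\frac12+\frac1p\Big)=1
\quad\text{and}\quad \frac1p=0.3090\ldots
\end{equation}

\subsection{Contributions}

Table~\ref{tab} lists the results. Each upper bound holds for all rows simultaneously and can be inserted in \eqref{eq:delta}.

\begin{table}[htb]
\centering\small
\caption{Bounds on $\Delta(K)$, without constant and logarithmic factors. Here $\chi=\max\{\sigma_1/\sigma_k,\ \sigma_{k+1}/\sigma_d\}$.}
\label{tab}
\medskip
\begin{tabular}{llll}\hline
Result & $|K|$ & Bound & Cost of selection\\\hline
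\cite[Thms.~2.3, 5.2]{SG} & $k$ & $\gamma\sqrt d\;m^{1/2}$ & $O({\tt nnz}(A)+d^4)$\\
Theorem~\ref{thm:alg} & $k$ & $\gamma\sqrt d\;m^{0.3090\ldots}$ & $O({\tt nnz}(A))+\mathrm{poly}(d)$\\
Theorem~\ref{thm:gap}(a) & $k\pm32\gamma\sqrt{kd}$ & $(\gamma\sqrt d)^{1/8}$ & existence\\
Theorem~\ref{thm:gap}(b) & $k$ & $\chi\,(\gamma\sqrt d)^{1/8}$ & existence\\\hline
Theorem~\ref{thm:lower} (lower bound) & any & $\min\{1,\gamma\sqrt d\}$ & --\\\hline
\end{tabular}
\end{table}

\subsubsection*{A smaller factor for every matrix}
Theorem~\ref{thm:alg} selects exactly $k$ columns and is linear in $\gamma$, like the result of \cite{SG}. It needs no further hypothesis and gains a factor of about $m^{0.19}$. For $k=d/2$ the bound drops from $O(d\gamma)$ to $O(d^{0.81}\gamma)$.

\subsubsection*{The optimal spectral gap}
Fix an accuracy $\epsilon<1/6$. By Theorem~\ref{thm:gap}, if $\gamma\le c(\epsilon)/(\sqrt d\,\log^{10}d)$, then some set of $k\pm\sqrt k$ columns has $\Delta(K)\le\epsilon$. Exactly $k$ columns suffice when $\chi$ is bounded, with $c$ depending also on $\chi$. By Theorem~\ref{thm:lower}, for every $k$ and every $\gamma>6\epsilon/\sqrt d$ there is a matrix with $\chi=1$ for which no subset achieves this. So the dependence on the gap cannot be removed, and its correct order is $d^{-1/2}$ up to logarithms. For $k=d/2$, the guarantee of \cite{SG} requires $\gamma=O(1/d)$.

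\subsubsection*{What is not proved}
The ideal statement is $\Delta(K)=O(\gamma\sqrt d)$ with $|K|=k$, for all matrices and all $\gamma$. We do not reach it. The first theorem has an extra factor $m^{0.31}$. The second has the right scale $\gamma\sqrt d$ but is not linear in it, and it relaxes either the cardinality or the class of spectra.

\section{Basic properties}

We first reduce the estimation of $\Delta(K)$ to an interpolation problem, and then show what no selection can achieve.

\subsection{A row-wise perturbation bound}

The vectors $f_i=(A-A_k)^\top e_i/\sigma_{k+1}$ and $f_i'=\sigma_kA_k^\dagger e_i$, $i\in[n]$, are the columns of two matrices of norm one. Hence they form two Bessel families.

\begin{lemma}\label{lem:row}
Suppose $\|Ax\|\le\|\tilde Ax\|\le\eta\|Ax\|$ for all $x$. Let $V$ contain $k$ leading right singular vectors of $\tilde A$, and let $K$ be any basis for $V$. Then
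\[
\|(H_K-\Pi)e_i\|\le\eta\gamma\big(\|P_Kf_i\|+\|(I-P_K^\top)f_i'\|\big),\qquad i\in[n].
\]
\end{lemma}
\begin{proof}
Since $\sigma_j\le\sigma_j(\tilde A)\le\eta\sigma_j$, we have $\|V^\top x\|\le\eta\|Ax\|/\sigma_k$ for all $x$, and $\|Ay\|\le\eta\sigma_{k+1}\|y\|$ when $V^\top y=0$. Write
\[
(H_K-\Pi)e_i=H_K(I-\Pi)e_i-(I-H_K)\Pi e_i .
\]
For $x$ supported on $K$,
\[
\langle Ax,(I-\Pi)e_i\rangle=\sigma_{k+1}\langle x,f_i\rangle
=\sigma_{k+1}\langle x,P_Kf_i\rangle\le\eta\gamma\|Ax\|\,\|P_Kf_i\|,
\]
which bounds the first term. For the second, $\Pi e_i=Af_i'/\sigma_k$ and $P_K^\top f_i'$ is supported on $K$. Thus $(I-H_K)\Pi e_i=(I-H_K)Ay/\sigma_k$ with $y=(I-P_K^\top)f_i'$, and $V^\top y=0$.
\end{proof}

\subsection{A lower bound}

\begin{theorem}\label{thm:lower}
For all $1\le k<d$ and $0<\gamma<1$ there is $A\in\R^{(d+1)\times d}$, with $k$ singular values equal to $1$ and the others equal to $\gamma$, such that every $K\subseteq[d]$ satisfies
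\[
\Delta(K)\ge\max_i\Big|\sqrt{\theta_i(A_k)}-\sqrt{\theta_i(A_{:,K})}\Big|\ge\tfrac16\min\{1,\gamma\sqrt d\}.
\]
\end{theorem}
\begin{proof}
Let $X(\alpha,\beta)\in\R^{(q+1)\times q}$ have row $0$ equal to $\alpha\one^\top/\sqrt q$, followed by the rows of $\beta(I-\one\one^\top/q)$. Its singular values are $\alpha$ once and $\beta$ with multiplicity $q-1$.

If $k\le d/2$, take $q=d-k+1$ and $A=X(1,\gamma)\oplus I_{k-1}$. Then $\theta_0(A_k)=1$ and $\theta_j(A_k)=0$ for $j\in[q]$. If $K$ misses $[q]$, the error in row $0$ is $1$. If $j\in K\cap[q]$, projecting on column $j$ gives
\[
\theta_j(A_{:,K})\ge\frac{\gamma^2(1-1/q)^2}{1/q+\gamma^2}\ge\tfrac18\min\{1,\gamma^2q\}.
\]

If $k>d/2$, take $q=k+1$ and $A=X(\gamma,1)\oplus\gamma I_{d-k-1}$. Then $\theta_0(A_k)=0$ and $\theta_j(A_k)=\theta_j(A)$ for $j\in[q]$. If $K$ contains $q-1$ elements of $[q]$, projecting on the sum of these columns gives
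\[
\theta_0(A_{:,K})\ge\frac{\gamma^2(q-1)}{1+\gamma^2(q-1)}\ge\tfrac14\min\{1,\gamma^2q\}.
\]
Otherwise $K$ omits distinct $j,j'\in[q]$. The vector $e_j-e_{j'}$ lies in $\range(A)$ and is orthogonal to $\range(A_{:,K})$. So $\theta_j(A_{:,K})\le\theta_j(A_k)-1/2$, and the square roots differ by at least $1/4$. In all cases $q\ge d/2$, and the bound follows.
\end{proof}

\section{Tools}

\subsection{Sketching and sparsification}

A rescaled CountSketch $\tilde A$ with $O(d^2/\delta)$ rows satisfies the hypothesis of Lemma~\ref{lem:row} with $\eta=3$, with probability at least $1-\delta$. It is computed in $O({\tt nnz}(A))+\mathrm{poly}(d/\delta)$ operations \cite[Thm.~3]{NN}.

The next statement is the dual set spectral sparsification lemma of \cite{BDM}, applied to the rows of $V$ and of $I_d$ with $4k$ selected indices.

\begin{lemma}[\cite{BDM}]\label{lem:bss}
Let $V\in\R^{d\times k}$ have orthonormal columns and let $d>4k$. In polynomial time one finds $S\in\R^{d'\times d}$ with $d'\le4k$, whose rows are positive multiples of distinct rows of $I_d$, such that $\sigma_k(SV)\ge1/2$ and $\|S\|\le1+\sqrt{d/(4k)}\le\sqrt{d/k}$.
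\end{lemma}

\subsection{A domination inequality}

Let $\psi$ map subsets of $[d]$ to a Euclidean space. For $f\in\R^d$ put
\[
(f\wedge\psi)(T)=\sum_{a\in T}(-1)^{|\{j\in T:\,j<a\}|}f(a)\,\psi(T-a).
\]
When $\psi$ lists the maximal minors of a matrix, the following inequality is a form of Lyons's stochastic domination theorem for determinantal measures \cite{Lyons}. We need it for general $\psi$.

\begin{lemma}\label{lem:dom}
For every function $\omega\ge0$ on subsets of $[d]$,
\[
\sum_T\omega(T)\|(f\wedge\psi)(T)\|^2\le\|f\|^2\sum_K\|\psi(K)\|^2\max_{b\notin K}\omega(K+b).
\]
\end{lemma}
\begin{proof}
Exterior multiplication by $f$ has operator norm $\|f\|$, as one sees in an orthonormal basis containing the direction of $f$. Applying this to each component of $\psi$ gives $\sum_T\|(f\wedge\psi)(T)\|^2\le\|f\|^2\sum_K\|\psi(K)\|^2$. If $\omega$ is an indicator, set $\psi(K)$ to zero whenever $\max_b\omega(K+b)=0$. This does not change $f\wedge\psi$ on the support of $\omega$, so the claim holds for indicators. Now integrate it for $\one[\omega>t]$ over $t>0$.
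\end{proof}

\section{Column subset selection by a random walk}\label{sec:walk}

In this section $V\in\R^{d\times k}$ has orthonormal columns, $\ell=1+\ln d$, and $\psi(K)=\det V_{K,:}$ for $|K|=k$. On bases define the distribution $\pi(K)=|\psi(K)|^p/Z$. Since $\sum\psi(K)^2=1$, we have $Z\le1$. We run a Metropolis chain for $\pi$ for polynomially many steps. The analysis does not require the chain to mix.

\subsection{The walk}

For a basis $K$ let $B=V_{K^c,:}V_{K,:}^{-1}$, with rows indexed by $K^c$ and columns by $K$. If $R\subseteq K^c$ and $J\subseteq K$ have equal size, then
\[
|\det B_{R,J}|=|\psi(K')/\psi(K)|,\qquad K'=(K\setminus J)\cup R.
\]
Let $R_h$ be the set of $h$ rows obtained by repeatedly adding the row that increases $\|B_{R,:}\|_*$ most, with ties broken by index. This set function is monotone and submodular, being a constant multiple of $\int_0^\infty\ln\det(I+t^{-2}B_{R,:}B_{R,:}^\top)\,dt$. The greedy guarantee of \cite{NWF} therefore gives
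\begin{equation}\label{eq:greedy}
\|B_{R_h,:}\|_*\ge(1-1/e)\max_{|R|=h}\|B_{R,:}\|_* .
\end{equation}

To propose $K'$, draw $h,s\in[d]$ independently and uniformly. Then choose $R$ and $J$ of size $s$ by one of three rules, each with probability $1/3$:
\begin{enumerate}
\item uniformly at random;
\item with $R\subseteq R_h$, and with probability proportional to $(\det B_{R,J})^2$;
\item by rule 2 applied to $B^\top$.
\end{enumerate}
If the choice is impossible, propose $K$. Let $Q(K,K')$ be the resulting proposal probability. For distinct bases set
\[
M(K,K')=\tfrac12\min\big\{Q(K,K'),\ Q(K',K)\,\pi(K')/\pi(K)\big\},
\]
and let the chain stay at $K$ with the remaining probability. It is reversible for $\pi$, and $M(K,K)\ge1/2$.

A step takes polynomial time. Rule 2 consists of volume sampling $R$ and then $J$ \cite{DR}, and its normalizer is an elementary symmetric function of the squared singular values of $B_{R_h,:}$.

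The construction is self-dual. Let $V_\perp$ complete $V$ to an orthogonal matrix. Passing from $(V,K)$ to $(V_\perp,K^c)$ preserves $|\psi|$, replaces $B$ by $-B^\top$ and replaces $P_K$ by $I-P_K^\top$. So it leaves the chain unchanged.

\subsection{Stable bases}

Let $\nu$ be a distribution on bases and $\rho=\nu/\pi$. Call $K$ \emph{stable} for $\nu$ if
\[
\sum_{K':\ \rho(K')<\rho(K)/2}M(K,K')\le\xi,\qquad \xi:=10^{-3}d^{-5}.
\]
The next lemma is the local stationarity argument of Liu et al.~\cite{LMRRW}.

\begin{lemma}\label{lem:stable}
Start the chain at the basis chosen by column pivoted QR on $V^\top$, and let $\nu_t$ be its law at time $t$. Let $t_0=\lceil2\cdot10^5d^7\ell/\delta\rceil$. The average over $0\le t<t_0$ of $\nu_t(K\text{ is not stable for }\nu_t)$ is at most $\delta/(4d)$.
\end{lemma}
\begin{proof}
Put $\rho_t=\nu_t/\pi$ and $D_t=\sum\nu_t\ln\rho_t\ge0$. Every pivot is at least $d^{-1/2}$, so $D_0\le2d\ell$. Reversibility gives $\rho_{t+1}=M\rho_t$. For $X\ge0$ one has $\E[X\ln X]-\E X\ln\E X\ge\operatorname{Var}\sqrt X$. Hence
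\[
D_t-D_{t+1}\ge\sum_K\pi(K)\operatorname{Var}_{M(K,\cdot)}\sqrt{\rho_t}
\ge\frac12\sum_{K,K'}\pi(K)M(K,K')\Big(\sqrt{\rho_t(K)}-\sqrt{\rho_t(K')}\Big)^2,
\]
where the last step uses $M(K,K)\ge1/2$. An unstable $K$ contributes at least $\xi\nu_t(K)/24$. Sum over $t$.
\end{proof}

The first use of stability is to control nuclear norms. Define
\[
\beta(K)=\max_{R\ne\emptyset}\frac{\|B_{R,:}\|_*}{\ell\,|R|^{1/2-1/p}\,d^{1/2+1/p}}.
\]

\begin{lemma}\label{lem:nuc}
For every $\nu$ and $x\ge2e$, we have $\nu(K\text{ stable},\ \beta(K)\ge2x)\le Cx^{-p}$.
\end{lemma}
\begin{proof}
Fix such a $K$. By \eqref{eq:greedy} and $\sum_{s\le d}1/s\le\ell$, there are $h,s$ with
\[
\sigma_s(B_{R_h,:})\ge\Lambda/s,\qquad \Lambda=x\,h^{1/2-1/p}d^{1/2+1/p}.
\]
Let $q(K')$ be the law of rule 2 for these $h,s$. Its normalizer $Y$ is at least $(\Lambda/s)^{2s}$ and is a sum of at most $(e^2hd/s^2)^s$ squared minors. So on a set $\mathcal N$ with $q(\mathcal N)\ge1/2$,
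\[
(\det B_{R,J})^2\ge\tfrac12\big((x/e)^2(d/h)^{2/p}\big)^s.
\]
For $K'\in\mathcal N$ it follows that
\[
\frac{\pi(K')}{\pi(K)}=|\det B_{R,J}|^{p-2}\,Y\,q(K')\ge\frac12\Big(\frac xe\Big)^{ps}\binom ds^2q(K').
\]
Rule 1 gives $Q(K',K)\ge\binom ds^{-2}/(3d)$, and rule 2 gives $Q(K,K')\ge q(K')/(3d^2)$. Therefore $M(K,K')\ge q(K')/(6d^2)$ on $\mathcal N$. By stability, the sets $K'\in\mathcal N$ with $\rho(K')\ge\rho(K)/2$ have $q$-mass at least $1/4$. Thus
\[
\nu\{K':|K'\setminus K|=s\}\ge\frac1{16}\Big(\frac xe\Big)^{ps}\binom ds^2\nu(K).
\]
Sum over all $K$ with the same $s$. Each $K'$ is counted at most $\binom ds^2$ times, so these $K$ have total mass at most $16(e/x)^{ps}$. Finally sum over $s\ge1$.
\end{proof}

\subsection{Simultaneous interpolation}

\begin{lemma}\label{lem:moment}
For every $\nu$ and every Bessel family $(f_i)$ in $\R^d$,
\[
\E_\nu\Big[\one[K\text{ stable}]\max_i\|f_i-P_Kf_i\|_p^p\Big]\le Cd^2\ell^{p-1}+Cd^3\,\nu(K\text{ not stable}).
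\]
\end{lemma}
\begin{proof}
Let $F$ have columns $f_i$. For a basis $K$, the residuals outside $K$ form the matrix $(r_{bi})=F_{K^c,:}-BF_{K,:}$. The Schur complement formula gives $|(f_i\wedge\psi)(K+b)|=|\psi(K)r_{bi}|$. For $|T|=k+1$ put $\Phi(T)=\max_i|(f_i\wedge\psi)(T)|$, fix an index $i(T)$ attaining this maximum, and put
\[
\bar\rho(T)=\max\{\rho(K):K\subset T\text{ a stable basis},\ |\psi(K)|\le\Phi(T)\}.
\]
Rows $b$ with $\max_i|r_{bi}|<1$ contribute at most $d$ in total. So the expectation in the statement is at most
\begin{equation}\label{eq:m1}
d+\frac dZ\sum_T\bar\rho(T)\Phi(T)^p.
\end{equation}

Fix $i$ and $\lambda\in2^{\mathbb Z}$. Let $\omega(T)=\bar\rho(T)\,\one[i(T)=i,\ \lambda\le\Phi(T)<2\lambda]$, and let $\psi'=\psi\cdot\one[|\psi|\ge\lambda/(2\sqrt d)]$. Since $\|f_i\|_1\le\sqrt d$, we have $|f_i\wedge\psi'|\ge\lambda/2$ on the support of $\omega$. Lemma~\ref{lem:dom} gives
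\begin{equation}\label{eq:m2}
\sum_T\omega(T)\Phi(T)^p\le C\lambda^{p-2}\sum_K\psi'(K)^2\max_b\omega(K+b).
\end{equation}
Suppose $\psi'(K)\ne0$ and $\omega(K+b)>0$, and let $K_0$ attain $\bar\rho(K+b)$. Then $|\psi(K)|\ge|\psi(K_0)|/(4\sqrt d)$. Either $K=K_0$, or the two sets differ by one exchange and
\[
M(K_0,K)\ge(6d^3)^{-1}(4\sqrt d)^{-p}>\xi.
\]
As $K_0$ is stable, in both cases $\omega(K+b)=\rho(K_0)\le2\rho(K)$. Moreover,
\[
\lambda\le|\psi(K)|\min\{2\sqrt d,\,y_i(K)\},\qquad y_i(K):=\max\{|r_{bi}|:b\notin K,\ i(K+b)=i\}.
\]
Summing \eqref{eq:m2} over the geometric sequence of $\lambda$, and then over $i$, yields
\begin{equation}\label{eq:m3}
\frac1Z\sum_T\bar\rho(T)\Phi(T)^p\le C\,\E_\nu\sum_i\min\{2\sqrt d,\,y_i(K)\}^{p-2}.
\end{equation}

Each row $b$ is assigned to one index $i(K+b)$. So the nonzero $y_i(K)$ are absolute values of entries in distinct rows and distinct columns of $(r_{bi})$. There are at most $d$ of them, and the inner sum in \eqref{eq:m3} is always at most $4d^2$. The sum of the $h$ largest is at most the nuclear norm of the corresponding $h$ rows. Since $\|F\|\le1$, the $h$-th largest is therefore at most $1+\beta(K)\ell(d/h)^{1/2+1/p}$. By \eqref{eq:p},
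\[
\sum_iy_i(K)^{p-2}\le Cd+C(\beta(K)\ell)^{p-2}\sum_{h\le d}\frac dh\le Cd\ell^{p-1}\big(1+\beta(K)^{p-2}\big).
\]
Lemma~\ref{lem:nuc} gives $\E_\nu[\one[K\text{ stable}]\beta(K)^{p-2}]\le C$. Use this for stable $K$, use the bound $4d^2$ for the others, and substitute in \eqref{eq:m3} and \eqref{eq:m1}.
\end{proof}

\begin{theorem}\label{thm:interp}
Given $V$ and $\delta\in(0,1)$, one can draw a basis $K$ in $\mathrm{poly}(d/\delta)$ operations with the following property. For every fixed Bessel family $(f_i)$, with probability at least $1-\delta$,
\[
\max_i\big(\|P_Kf_i\|+\|P_K^\top f_i\|\big)\le C\delta^{-1/p}\sqrt d\;m^{1/p}\log(2m).
\]
\end{theorem}
\begin{proof}
Stop the chain of Lemma~\ref{lem:stable} at a uniformly random time $t<t_0$. Apply Lemma~\ref{lem:moment} to each $\nu_t$, average over $t$, and use Markov's inequality. With probability at least $1-\delta/2$ we get $\max_i\|f_i-P_Kf_i\|_p^p\le Cd^2\ell^{p-1}/\delta$. Since $\|x\|\le d^{1/2-1/p}\|x\|_p$, this implies
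\[
\max_i\|P_Kf_i\|\le C\delta^{-1/p}d^{1/2+1/p}\ell .
\]
By self-duality the same holds for $P_K^\top$. This proves the theorem when $d\le4m$.

If $d>4m$, duality lets us assume $m=k$. Take $S$ from Lemma~\ref{lem:bss} and write $SV=V'G$, where $V'$ has orthonormal columns and $\|G^{-1}\|\le2$. Run the chain for $V'$, or take all its rows if $d'=k$. Let $P_K'$ be the resulting projector. Identifying the rows of $S$ with the indices they select, we have
\[
P_K=XP_K'S,\qquad X=VG^{-1}V'^\top,\qquad\|X\|\le2,
\]
because the right side maps $f$ to a vector of $\range(V)$ that agrees with $f$ on $K$. Apply the first paragraph to $P_K'$ with the Bessel family $(Sf_i/\|S\|)$, and to $P_K'^\top$ with the Bessel family $(X^\top f_i/2)$. The result is $C\sqrt{d/k}\cdot\delta^{-1/p}k^{1/2+1/p}\log(2k)$.
\end{proof}

\section{A leverage scores algorithm}

Algorithm~\ref{alg} is the algorithm LS-HRN-exact of \cite{SG}, for a given $k$, with the rank revealing factorization replaced by the walk.

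\begin{algorithm}[htb]
\caption{LS-Walk$(A,k,\delta)$}\label{alg}
\begin{algorithmic}[1]
\Require $A\in\R^{n\times d}$, target rank $k$, failure probability $\delta$.
\Ensure A set $K$ of $k$ columns and the estimates $\theta_i(A_{:,K})$ of $\theta_i(A_k)$.
\State Compute a CountSketch $\tilde A$ with distortion $\eta=3$ and failure probability $\delta/3$.
\State Let $V$ contain $k$ leading right singular vectors of $\tilde A$.
\State Draw $K$ by Theorem~\ref{thm:interp}, with failure probability $\delta/3$.
\State \Return $K$ and the leverage scores of $A_{:,K}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg} uses $O({\tt nnz}(A)+{\tt nnz_2}(A_{:,K}))+\mathrm{poly}(d/\delta)$ operations. With probability at least $1-\delta$,
\[
\Delta(K)\le\varrho\gamma,\qquad \varrho=C\delta^{-1/p}\sqrt d\;m^{(\sqrt5-1)/4}\log(2m).
\]
In that case, for all $i\in[n]$,
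\[
|\theta_i(A_k)-\theta_i(A_{:,K})|\le\Big(\sqrt{\theta_i(A_k)}+\sqrt{\theta_i(A_{:,K})}\Big)\frac{\sigma_{k+1}(A)}{\sigma_k(A)}\,\varrho .
\]
\end{theorem}
\begin{proof}
Condition on a successful sketch. Apply Theorem~\ref{thm:interp} to the two families of Lemma~\ref{lem:row}, and then use that lemma and \eqref{eq:delta}. The last step of the algorithm costs $O({\tt nnz_2}(A_{:,K})+k^3)$ by \cite[Lemmas~2.1 and 5.1]{SG}.
\end{proof}

\section{The optimal spectral gap}

We now sample column subsets of all sizes, according to the fourth power of the volume. Theorem~\ref{thm:gap} will follow from a one-sided estimate, Proposition~\ref{prop:one}, applied to $A$ and to its dual.

\subsection{Setting}

Until the end of Section~\ref{sec:one}, $A$ has full column rank, $\gamma\in(0,1)$ is a parameter, and $(w_i)$ is a Bessel family in $\range(A)$ with $\|A^\top w_i\|^2\le\gamma$. Note that $\sum_i\|w_i\|^2\le d$. Put
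\[
\ell=\lceil6+\ln(d/\gamma)\rceil,\qquad \mu(K)=\det(A_{:,K}^\top A_{:,K}),\qquad z_i(K)=\|H_Kw_i\|^2,
\]
with $\mu(\emptyset)=1$. Let $\nu$ be the distribution on all subsets of $[d]$ proportional to $g\mu^2$. Here $g$ is any positive function with $1/2\le g(K+b)/g(K)\le2$.

For $b\notin K$, the ratio $t_b(K)=\mu(K+b)/\mu(K)$ equals $\|(I-H_K)A_{:,b}\|^2$, so it does not increase as $K$ grows. If $x_b$ is the unit vector along $(I-H_K)A_{:,b}$, then $z_i(K+b)=z_i(K)+\langle x_b,w_i\rangle^2$.

We use two inequalities. First, take $\psi(K)$ to be the exterior product of the columns in $K$. Then $((A^\top w_i)\wedge\psi)(T)$ is the contraction of $\psi(T)$ with $w_i$, and its squared norm is $\mu(T)z_i(T)$. Lemma~\ref{lem:dom} becomes
\begin{equation}\label{eq:dom}
\sum_T\omega(T)\mu(T)z_i(T)\le\gamma\sum_K\mu(K)\max_{b\notin K}\omega(K+b).
\end{equation}
Second, a set can be written as a disjoint union $K\cup R$ with $|R|=j$ in at most $\binom dj$ ways. So for every family $\mathcal A$ of sets,
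\begin{equation}\label{eq:count}
\E_\nu\sum_{R\subseteq K^c,\ |R|=j}\Big(\frac{\mu(K\cup R)}{\mu(K)}\Big)^2\one[K\cup R\in\mathcal A]\le2^j\binom dj\nu(\mathcal A).
\end{equation}

Call a subspace \emph{$N$-localized} if there are $c_i\ge0$ with $\sum c_i\le N$ such that $\sum c_i\langle w_i,x\rangle^2\ge\|x\|^2$ for all $x$ in it. Let $\cC(s,N)$ be the family of $K$ for which $\range(A_{:,K})$ contains an $N$-localized subspace of dimension $s$. Every set belongs to $\cC(0,N)$. Intersecting with a hyperplane shows that
\begin{equation}\label{eq:her}
K+b\in\cC(s,N)\quad\Longrightarrow\quad K\in\cC(s-1,N).
\end{equation}
Let $\kappa\le d$ be the least number such that
\begin{equation}\label{eq:kappa}
\nu(\cC(s,N))\le\Big(\frac\kappa s\Big(\frac Ns\Big)^8\Big)^s\qquad\text{for all integers }s\ge1\text{ and real }N\ge s.
\end{equation}
If $z_i(K)\ge\epsilon$ for some $i$, then $K\in\cC(1,1/\epsilon)$. So our task is to bound $\kappa$.

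The plan is to remove columns one at a time using \eqref{eq:dom}. Each removal gains a factor $\gamma$, and pays for every $i$ whose $z_i$ could be made large by adding a column back. If there are many such $i$, then many can be made large together, an event that \eqref{eq:kappa} controls. This will bound $\kappa$ in terms of $\sqrt\kappa$.

\subsection{Few scores can be raised by one column}

\begin{lemma}\label{lem:extract}
Let $u\ge1$ be an integer, $r=\ell u$ and $0<\epsilon\le1$. Suppose $x_1,\dots,x_a$ are unit vectors, $a\ge4\ell r/\epsilon$, and $\langle x_j,w_{i_j}\rangle^2\ge\epsilon$ for distinct indices $i_j$. Then some $r-u$ of the $x_j$ have Gram determinant at least $(\epsilon/16)^{r-u}$, and their span contains a $(4\ell r/\epsilon)$-localized subspace of dimension $r-3u$.
\end{lemma}
\begin{proof}
By the Bessel property, the matrix $(\langle w_{i_j},x_{j'}\rangle)$ has squared Frobenius norm at most $a$. Averaging gives an $r\times r$ principal submatrix $W^\top X$ whose off-diagonal part has squared Frobenius norm at most $r^2/a\le\epsilon u/4$. Here $W$ and $X$ contain the chosen $w_{i_j}$ and $x_j$. The $(u+1)$-st singular value of the off-diagonal part is at most $\sqrt\epsilon/2$, so
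\[
\sigma_{r-u}(X)\ge\sigma_{r-u}(W^\top X)\ge\sqrt\epsilon/2.
\]
By Cauchy--Binet, some set $J$ of $r-u$ columns of $X$ has Gram determinant at least $2^{-r}(\epsilon/4)^{r-u}\ge(\epsilon/16)^{r-u}$. Also $\sigma_{u+1}(X)^2\le\ell$, since $\|X\|_F^2=r$. Each of the conditions
\[
\operatorname{supp}v\subseteq J,\qquad\|W^\top Xv\|^2\ge\tfrac\epsilon4\|v\|^2,\qquad\|Xv\|^2\le\ell\|v\|^2
\]
therefore holds on a subspace of $\R^r$ of codimension $u$. On their intersection $X$ is injective and $(4\ell/\epsilon)\|W^\top Xv\|^2\ge\|Xv\|^2$.
\end{proof}

For $\tau>0$ and $0<\epsilon\le1$ define
\[
\Sigma(K)=\sum_i\max\big\{\min\{\tau,t_b(K)\}:\ b\notin K,\ z_i(K+b)\ge2\epsilon\big\}.
\]
Only indices with $\|w_i\|^2\ge2\epsilon$ contribute, so $\Sigma(K)\le\tau d/\epsilon$ always.

\begin{lemma}\label{lem:few}
Assume $\kappa\ge\gamma^2d$. Put $L=2\kappa(8\ell/\epsilon)^8$ and let $u_0\ge8L$ be an integer. Outside an event of $\nu$-probability at most $3e^{-\ell u_0}$,
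\[
\Sigma(K)\le C\ell^2\epsilon^{-2}\big(u_0\tau+\ell\sqrt{dL}/\epsilon\big).
\]
\end{lemma}
\begin{proof}
Put $h=\lceil4\ell^2/\epsilon^2\rceil$. For $u\ge1$ write $r=\ell u$ and $\mathcal A_u=\cC(r-3u,4\ell r/\epsilon)$. Since $r-3u\ge r/2$, \eqref{eq:kappa} gives $\nu(\mathcal A_u)\le(L/r)^{r-3u}$.

Suppose $hu_0$ indices have $z_i(K)\ge\epsilon$. Lemma~\ref{lem:extract}, applied to the unit vectors along $H_Kw_i$, shows that $K\in\mathcal A_{u_0}$. This has probability at most $e^{-\ell u_0}$.

Any other index contributes at most $\min\{\tau,t^{(i)}\}$ to $\Sigma(K)$, where
\[
t^{(i)}=\max\{t_b(K):b\notin K,\ \langle x_b,w_i\rangle^2\ge\epsilon\}.
\]
Let $\mathcal E_u$ be the event that at least $hu$ indices have $t^{(i)}\ge\Gamma/u$, with $\Gamma>0$ chosen below. Each $b$ serves at most $1/\epsilon$ indices. So on $\mathcal E_u$ there are at least $\epsilon hu\ge4\ell r/\epsilon$ distinct columns $b$ with $t_b\ge\Gamma/u$, matched to distinct indices. In particular $r\le d$. Lemma~\ref{lem:extract} gives a set $R$ of $j=r-u$ of these columns with
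\[
K\cup R\in\mathcal A_u,\qquad
\frac{\mu(K\cup R)}{\mu(K)}=\det\big(\langle x_b,x_{b'}\rangle\big)_{b,b'\in R}\prod_{b\in R}t_b(K)\ge\Big(\frac{\epsilon\Gamma}{16u}\Big)^j .
\]
Because $r/L\le d/\kappa\le e^{2\ell}$, we have $\nu(\mathcal A_u)\le(L/r)^je^{4r}\le(e^8L/r)^j$. Now \eqref{eq:count} gives
\[
\nu(\mathcal E_u)\le\Big(\frac{2ed}j\cdot\Big(\frac{16u}{\epsilon\Gamma}\Big)^2\cdot\frac{e^8L}r\Big)^j\le e^{-2j}\le e^{-\ell u}
\]
for $\Gamma=C\sqrt{dL}/\epsilon$ with $C$ large.

Exclude $\mathcal A_{u_0}$ and all $\mathcal E_u$ with $u\ge u_0$; together they have probability at most $3e^{-\ell u_0}$. Then the $hu$-th largest $t^{(i)}$ is less than $\Gamma/u$ for every $u\ge u_0$. At most $d/\epsilon\le hd$ of the $t^{(i)}$ are nonzero. Hence $\Sigma(K)\le2hu_0\tau+h\Gamma\sum_{u\le d}1/u$, which is the claim.
\end{proof}

\subsection{The one-sided estimate}\label{sec:one}

\begin{proposition}\label{prop:one}
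We have $\kappa\le C\ell^{20}\gamma^2d$. Consequently, for $0<\epsilon\le1$,
\[
\nu\big(\max_i\|H_Kw_i\|^2\ge\epsilon\big)\le C\ell^{20}\gamma^2d\,\epsilon^{-8}.
\]
\end{proposition}
\begin{proof}
We may assume $\kappa\ge\gamma^2d$. By minimality of $\kappa$ there are $q\in[d]$ and $N=xq$, with $x\ge1$, such that
\begin{equation}\label{eq:ext}
\nu(\cC(q,N))\ge\Big(\frac{\kappa x^8}{2q}\Big)^q.
\end{equation}
In particular $\kappa x^8\le2q$. Put $\tau=x^4\sqrt{d\kappa}/q$. Then $x^8\le2\gamma^{-2}$ and $\gamma\le\tau\le\sqrt{2d}$. For $0\le s\le q$ define
\[
W_s(K)=\max\Big\{\tau^{-|R|}\frac{\mu(K\cup R)}{\mu(K)}:\ R\subseteq K^c,\ |R|\le q-s,\ K\cup R\in\cC(s+|R|,N)\Big\},
\]
and $F_s=\E_\nu W_s$. Thus $F_q=\nu(\cC(q,N))$. By Cauchy--Schwarz, \eqref{eq:count} and \eqref{eq:kappa},
\begin{equation}\label{eq:F0}
F_0\le1+\sum_{j=1}^q\tau^{-j}\Big(2^j\binom dj\nu(\cC(j,N))\Big)^{1/2}
\le1+\sum_{j=1}^q\Big(\sqrt{2e}\,(q/j)^5\Big)^j\le C^q.
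\end{equation}

\emph{Removing one column.} Let $1\le s\le q$. If $R$ is admissible for $W_s(K+b)$, then $R+b$ is admissible for $W_{s-1}(K)$, and by \eqref{eq:her} so is $R$. Also $\mu(K\cup R)/\mu(K)$ does not increase when $b$ is added to $K$. These two choices give
\begin{equation}\label{eq:env}
t_b(K)\,W_s(K+b)\le\min\{\tau,t_b(K)\}\,W_{s-1}(K).
\end{equation}

Put $\epsilon=s/(8N)$. If $W_s(T)>0$, then $T\in\cC(s,N)$ by \eqref{eq:her}. Take a localized subspace and weights $c_i$ that witness this. Fewer than $s/2$ weights exceed $2N/s$. The vectors of the subspace orthogonal to the corresponding $w_i$ form a space of dimension at least $s/2$. Taking the trace there gives $\sum_{c_i\le2N/s}c_iz_i(T)\ge s/2$. Indices with $z_i(T)<2\epsilon$ contribute at most $s/4$ to this sum. Therefore
\begin{equation}\label{eq:mass}
\sum_iz_i(T)\,\one[z_i(T)\ge2\epsilon]\ge\frac s4\cdot\frac s{2N}=s\epsilon.
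\end{equation}
Apply \eqref{eq:dom} with $\omega=g\mu W_s\one[z_i\ge2\epsilon]$ and sum over $i$. With \eqref{eq:mass} on the left and \eqref{eq:env} on the right, we obtain
\begin{equation}\label{eq:step}
F_s\le\E_\nu\Big[\frac{2\gamma\Sigma}{s\epsilon}\,W_{s-1}\Big].
\end{equation}

\emph{The size of one step.} Put $y=q/s$, so that $1/\epsilon=8xy$. Apply Lemma~\ref{lem:few} with $u_0=\lceil8L+C_0q\rceil$, where $C_0$ is an absolute constant fixed below. Since $\kappa x^8\le2q$, we have $u_0\le Cq(\ell y)^8$. Also $\sqrt{dL}\le C\sqrt{d\kappa}\,(\ell xy)^4$. Outside an event of probability at most $3e^{-C_0q\ell}$, it follows that $\Sigma\le C\ell^{10}x^7y^{10}\sqrt{d\kappa}$, and so
\[
\frac{2\gamma\Sigma}{s\epsilon}\le a_s:=C\ell^{10}\gamma\sqrt{d\kappa}\;\frac{x^8}q\Big(\frac qs\Big)^{12}.
\]
On the exceptional event we use cruder bounds. The estimates for $x$ and $\tau$, the bound $\Sigma\le\tau d/\epsilon$ and \eqref{eq:count} give an absolute constant $C_1$, independent of $C_0$, with
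\[
\frac{2\gamma\Sigma}{s\epsilon}\le e^{C_1\ell},\qquad
\E_\nu W_{s-1}^2\le\sum_{j=0}^q\tau^{-2j}2^j\binom dj\le e^{C_1q\ell}.
\]
By Cauchy--Schwarz, \eqref{eq:step} becomes
\[
F_s\le\min\{a_s,e^{C_1\ell}\}\,F_{s-1}+\sqrt3\,e^{C_1\ell+(C_1-C_0)q\ell/2}.
\]

\emph{Conclusion.} Iterate from $s=q$ down to $s=1$. Each of the $q$ additive errors is multiplied by at most $e^{C_1q\ell}$. By \eqref{eq:ext}, $F_q\ge(\gamma^2/2)^q\ge e^{-3q\ell}$. So for $C_0$ large the errors total at most $F_q/2$. Using $\prod_{s\le q}(q/s)\le e^q$ and \eqref{eq:F0}, we get
\[
\Big(\frac{\kappa x^8}{2q}\Big)^q\le F_q\le2F_0\prod_{s=1}^qa_s\le\Big(C\ell^{10}\gamma\sqrt{d\kappa}\;\frac{x^8}q\Big)^q.
\]
Hence $\kappa\le C\ell^{10}\gamma\sqrt{d\kappa}$, which is the first claim. The second is \eqref{eq:kappa} with $s=1$.
\end{proof}

\subsection{Approximation bounds}

We return to an arbitrary $A$ with $\gamma=\sigma_{k+1}/\sigma_k\in(0,1)$.

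\begin{theorem}\label{thm:gap}
Put $\zeta=(\gamma\sqrt d)^{1/8}\log^{5/4}(2d/\gamma)$.
\begin{enumerate}
\item[(a)] There is $K\subseteq[d]$ with $\big||K|-k\big|\le32\gamma\sqrt{kd}$ and $\Delta(K)\le C\zeta$.
\item[(b)] If $\sigma_d>0$, there is $K$ with $|K|=k$ and $\Delta(K)\le C\chi\zeta$, where $\chi=\max\{\sigma_1/\sigma_k,\ \sigma_{k+1}/\sigma_d\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\Delta\le1$, we may assume that $\zeta$ is less than a small absolute constant. In particular $\gamma\sqrt d<1/2$.

\emph{Two-sided control.} Suppose first that $A$ has full column rank, with hat matrix $H$. Scale $A$ so that $\sigma_k^2\ge1/\gamma$ and $\sigma_{k+1}^2\le\gamma$. Take $g(K)=2^{-||K|-k|}$, and put $w_i=(H-\Pi)e_i$ and $u_i=\Pi e_i$. Then
\begin{equation}\label{eq:split}
\|(H_K-\Pi)e_i\|^2=\|H_Kw_i\|^2+\|(H-H_K)u_i\|^2.
\end{equation}
Proposition~\ref{prop:one} applies to $A$ and $(w_i)$. It also applies to the dual matrix $A^*=A(A^\top A)^{-1}$ and $(u_i)$. The hat matrix of $A^*_{:,K^c}$ is $H-H_K$, and by Jacobi's identity its Gram determinant is $\mu(K)/\mu([d])$. So both applications concern the same distribution $\nu$. With probability at least $19/20$, both terms of \eqref{eq:split} are at most $C\zeta^2$ for all $i$. The same holds for any two Bessel families in $\range(H-\Pi)$ and $\range(\Pi)$.

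\emph{Proof of (a).} If $|T|=k+s$ with $s\ge1$, then $A_{:,T}^\top A_{:,T}$ has at least $s$ eigenvalues that are at most $\gamma$. Hence
\[
\sum_{a\in T}\mu(T-a)=\mu(T)\operatorname{tr}(A_{:,T}^\top A_{:,T})^{-1}\ge\frac s\gamma\,\mu(T).
\]
Square, apply Cauchy--Schwarz and sum over $T$. This gives
\[
\nu(|K|=k+s)\le(\gamma d/s)^2\,\nu(|K|=k+s-1),
\]
so $\nu(|K|-k\ge4\gamma d)\le1/15$. The dual matrix gives the same bound for $k-|K|$. Thus, with probability more than $3/4$, both $\Delta(K)\le C\zeta$ and $||K|-k|\le4\gamma d$.

If $A$ is rank deficient, append zero rows if necessary and raise its zero singular values to $t>0$. As $t\to0$, the sets of columns that are dependent in $A$ have total probability tending to zero. For all other sets, $H_K$ converges to the hat matrix of $A_{:,K}$. So a set with both properties exists for $A$ too. This argument used only that $\gamma$ is an upper bound for $\sigma_{k+1}/\sigma_k$. It proves (a) when $d\le4k$.

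If $d>4k$, apply Lemma~\ref{lem:bss} to the $k$ leading right singular vectors of $A$, and put $A'=AS^\top$. Then $\sigma_k(A')\ge\sigma_k/2$ and $\|(I-\Pi)A'\|\le\sigma_{k+1}\sqrt{d/k}$. With $\gamma'=2\gamma\sqrt{d/k}<1$, it follows that $\sigma_{k+1}(A')\le\gamma'\sigma_k(A')$, and that the hat matrix $\Pi'$ of $A_k'$ satisfies
\[
\|\Pi'-\Pi\|=\|(I-\Pi)\Pi'\|\le\gamma'.
\]
Apply the preceding result to $A'$, or take all its columns if $d'=k$. Rescaling columns does not change $H_K$. Since $\gamma'\sqrt{d'}\le4\gamma\sqrt d$ and $4\gamma'd'\le32\gamma\sqrt{kd}$, part (a) follows.

\emph{Proof of (b) for $\chi=1$.} After scaling, $A^\top A=\gamma^{-1}VV^\top+\gamma(I-VV^\top)$, where $V\in\R^{d\times k}$ has orthonormal columns. For $X=\operatorname{diag}(x_j)$, Sylvester's identity and Cauchy--Binet give
\[
\det(I+XA^\top A)=\sum_{|J|=k}(\det V_{J,:})^2\prod_{j\in J}(1+x_j/\gamma)\prod_{j\notin J}(1+\gamma x_j).
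\]
Comparing coefficients, $\mu(K)=\gamma^{-k}\sum_J(\det V_{J,:})^2\gamma^{|J\triangle K|}$. For $k$-sets $J,J'$ with $|J\triangle J'|=2r$,
\[
\sum_K\gamma^{|J\triangle K|+|J'\triangle K|}\,t^{|K|-k}
=\gamma^{2r}\,t^{-r}(1+t)^{2r}(1+\gamma^2t)^{d-k-r}(1+\gamma^2/t)^{k-r}.
\]
The constant coefficient is at least $\gamma^{2r}\binom{2r}r$. Every coefficient is at most $(1+\gamma^2)^d\le e$ times this number. Summing over $J,J'$ gives $\sum_{|K|=j}\mu(K)^2\le e\sum_{|K|=k}\mu(K)^2$ for all $j$. By the choice of $g$, we get $\nu(|K|=k)\ge1/(3e)>1/20$. So some set of size exactly $k$ has the two-sided control.

\emph{Proof of (b) in general.} Let $G$ be the symmetric operator on $\range(A)$ that multiplies the $j$-th left singular vector by $\sigma_j/\sigma_k$ for $j\le k$, and by $\sigma_j/\sigma_{k+1}$ for $j>k$. Then $A'=G^{-1}A$ has the same $\gamma$, $H$ and $\Pi$ as $A$, and it has $\chi=1$. Let $H_K'$ be the hat matrix of $A_{:,K}'$. We have
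\[
\range(H_K)=G\range(H_K'),\qquad\range(H-H_K)=G^{-1}\range(H-H_K').
\]
Therefore
\[
\|H_Kw_i\|\le\|G^{-1}\|\,\|H_K'Gw_i\|,\qquad\|(H-H_K)u_i\|\le\|G\|\,\|(H-H_K')G^{-1}u_i\|.
\]
The operator $G$ is a contraction on $\range(H-\Pi)$, and $G^{-1}$ is a contraction on $\range(\Pi)$. So $(Gw_i)$ and $(G^{-1}u_i)$ are Bessel families in these spaces. Apply the case $\chi=1$ to them, and use \eqref{eq:split} with $\|G\|,\|G^{-1}\|\le\chi$.
\end{proof}

\section{Related work}

The closest work is \cite{SG}, from which we take the problem, the form of \eqref{eq:delta} and the outline of Algorithm~\ref{alg}. Bounds for leverage scores in terms of principal angles appear earlier in \cite{HIW}. Drineas et al.~\cite{DMMW} avoid a gap assumption by approximating the leverage scores of some good rank-$k$ approximation, which need not be close to those of $A_k$.

The factor $\sqrt{1+k(d-k)}$ is attained by maximal volume and by rank revealing pivoting \cite{GE,GTZ,Damle}. The conjecture of \cite{GTZ} says that every real $V$ has a basis with $\|P_K\|\le\sqrt d$. Sengupta and Pautov \cite{SP} proved it for $k=2$. Sun \cite{Sun} made that case algorithmic and reviews the general bounds. Theorem~\ref{thm:interp} bounds $P_K$ on a fixed Bessel family and does not improve the known bound on its operator norm. For a single vector, ordinary volume sampling already gives $\E\|f-P_Kf\|^2\le(k+1)\|f\|^2$ \cite{DW}. A union bound over a Bessel family, however, returns to the order $\sqrt{kd}$.

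Several ideas in the proofs come from elsewhere. Domination between determinantal measures is due to Lyons \cite{Lyons}. The use of relative entropy to analyze a chain that has not mixed follows \cite{LMRRW}. Powers of determinantal measures were studied in \cite{MSJ}, and the hardness of normalizing them in \cite{Ohsaka}. Passing from subdeterminants to nuclear norms through a harmonic sum is familiar from discrepancy theory \cite{MNT}. The random restriction in Lemma~\ref{lem:extract} is an elementary version of a device of Bourgain and Tzafriri \cite{BT}.

\section{Conclusions}

Column subsets approximate rank-$k$ leverage scores polynomially better than the known rank revealing guarantees imply. The gap they need for a fixed accuracy is $d^{-1/2}$, up to logarithmic factors.

Three questions remain. The best factor in Theorem~\ref{thm:alg} lies between the orders $\sqrt d$ and $\sqrt d\,m^{0.31}$. We do not know whether $\chi$ can be removed from Theorem~\ref{thm:gap}(b), or whether the subsets of that theorem can be found efficiently. Finally, the walk is analyzed for $O(m^7\log(2m)/\delta)$ steps and has not been tested numerically, so a practical method with the same guarantee is still missing.

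\end{document}
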